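# Sharp degree bounds for fields of rational invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a non-modular representation of $\mathbb Z/p\mathbb Z$ with $m$ distinct nontrivial characters. We prove that its field of rational invariants is generated by invariant polynomials of degree at most $\lceil p/\lceil m/2\rceil\rceil$, for every odd prime $p$ and every $m$. This is the full conjecture of Blum-Smith, Garcia, Hidalgo and Rodriguez. We determine the cases of equality once $p$ exceeds an explicit quadratic function of $m$. For an arbitrary finite group $G$ in arbitrary characteristic, we prove the sharp bound $3|G|/r$, where $r-1$ is the dimension of the affine span of a generic orbit.

## 1. Introduction

Let $G\neq1$ be a finite group and $V$ a faithful finite-dimensional representation over a field $k$. We study two numbers:

- $\beta_{\rm field}$ is the least $d$ such that the invariant polynomials of degree $\le d$ generate the field $k(V)^G$.
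- $D_{\rm span}$ is the least $d$ such that $k[V]_{\le d}$ spans $k(V)$ over $k(V)^G$.

When $G=\mathbb Z/p\mathbb Z$ and $\operatorname{char}k\ne p$, identify the characters of $G$ with $\mathbb F_p$. Let $S\subseteq\mathbb F_p\setminus\{0\}$ be the set of nontrivial characters in $V^*\otimes\bar k$, and put
$$m=|S|,\qquad \ell=\lceil m/2\rceil .$$

### Previous results

Blum-Smith, Garcia, Hidalgo and Rodriguez [1] proved $\beta_{\rm field}\le(p+3)/2$ for $m\ge3$. They conjectured that $\beta_{\rm field}\le\lceil p/\ell\rceil$ always holds [1, Conjecture 5.1], and gave examples attaining this value. They also asked whether, for large $p$, the only such examples are the dilates of subsets of $\{\pm1,\dots,\pm\ell\}$ [1, Question 5.4].

To my knowledge, the best progress is due to Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz [2]. For fixed $m$ and sufficiently large $p$, they proved:

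- the conjecture when $S=-S$;
- the same bound, with its equality cases, for a smaller quantity $\beta^{\mathbf r}_{\rm field}\le\beta_{\rm field}$ that allows non-polynomial generators, provided $k$ contains the $p$th roots of unity.

For general $G$, Fleischmann, Kemper and Woodcock [5, Corollary 2.3] proved $\beta_{\rm field}\le|G|$ over every field. Edidin and Katz [4] obtained $\beta_{\rm field}\le3$ in characteristic zero when $V$ contains the regular representation. Blum-Smith and Derksen [3] proved $D_{\rm span}\le|G|-1$ over every field, and $\beta_{\rm field}\le2D_{\rm span}+1$ in coprime characteristic. Also in coprime characteristic, [2] proves $D_{\rm span}\le|G|/2$ unless $V$ is scalar or a sum of a scalar and a trivial representation.

### New results

**Theorem A.** Let $G=\mathbb Z/p\mathbb Z$ with $p$ an odd prime, and let $\operatorname{char}k\neq p$. For every $m\ge1$,
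$$\beta_{\rm field}\le\left\lceil\frac{p}{\lceil m/2\rceil}\right\rceil .$$
If $S\cup\{0\}$ is not an arithmetic progression, then also $\beta_{\rm field}\le\lceil(2p+2)/(m+1)\rceil$.

**Theorem B.** Suppose in addition that $p>2\ell(\ell+5)$. Then $\beta_{\rm field}=\lceil p/\ell\rceil$ if and only if $cS\subseteq\{\pm1,\dots,\pm\ell\}$ for some $c\in\mathbb F_p^\times$.

These theorems settle Conjecture 5.1 and Question 5.4 of [1]. The quadratic order of the threshold in Theorem B is optimal (§4).

The bound in Theorem A fails for groups of composite order [2]. To state a replacement, define for any $G$ and $V$
$$r=\dim_{k(V)^G}\bigl(k(V)^G\cdot k[V]_{\le1}\bigr).$$
For abelian $G$ in coprime characteristic, $r-1$ is the number of distinct nontrivial characters in $V\otimes\bar k$. If $V$ contains the regular representation, then $r=|G|$.

**Theorem C.** For every finite group $G\ne1$ and every faithful representation over any field:

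1. $\beta_{\rm field}\le 3|G|/r$. In particular, $\beta_{\rm field}\le3$ whenever $r>\frac34|G|$.
2. $D_{\rm span}\le\max(2,\ 2|G|/r-1)$. If $r\ge3$, then also $D_{\rm span}\le|G|/2$.

Part 2 contains the bound on $D_{\rm span}$ from [2] and extends it to the modular case. For abelian groups in coprime characteristic, it amounts to known diameter bounds for Cayley digraphs (see [7]).

Both bounds in terms of $|G|/r$ are sharp for arbitrarily large $r$. Take $k=\mathbb C$ and $G=\mathbb Z/q\mathbb Z\times H$, with $q\ge3$ and $H$ abelian. Let $\chi$ be a faithful character of the first factor. Let $V^*$ be the sum of all characters of $G$ that restrict to $\chi^{-1}$, $1$ or $\chi$, and give the corresponding variables weights $-1,0,1$. Invariants of degree $<q$ have weight zero, but not all invariants do. Hence $\beta_{\rm field}\ge q=3|G|/r$. Omitting the variables of weight $-1$ gives $D_{\rm span}=q-1=2|G|/r-1$.

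### Methods

Theorems A and B start from the lattice description in [1]. In place of the geometry of numbers used in [2], we prove an additive criterion (Proposition 3). Its hypothesis parallels Kruskal's condition for uniqueness of tensor decompositions [8]. Theorem C applies an interpolation theorem of Nagel and Trok [9] to the generic orbit. Its exceptional case uses a trace-form argument related to the linear algebra in [3].

## 2. A criterion in terms of three sumsets

### Additive tools

Write $jA$ for the $j$-fold sumset of $A$. A *progression* is an arithmetic progression in $\mathbb F_p$ with nonzero difference. We use the following theorems on nonempty sets $X,Y\subseteq\mathbb F_p$.

- **Cauchy–Davenport.** $|X+Y|\ge\min(p,|X|+|Y|-1)$. Consequently, three nonempty sets whose sizes total at least $p+2$ have sum $\mathbb F_p$.
- **Vosper** [10]. If $|X|,|Y|\ge2$ and $|X+Y|=|X|+|Y|-1\le p-2$, then $X$ and $Y$ are progressions with the same difference.
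- **Hamidoune–Rødseth** [6]. If $|X|,|Y|\ge4$ and $|X+Y|=|X|+|Y|\le p-4$, then each of $X,Y$ is obtained by deleting one term from a progression. (This is needed only for Theorem B.)

Sets of size at most two are progressions, and so are complements of progressions. If $|(Y+c)\setminus Y|\le1$ for some $c\ne0$, then $Y$ is a progression.

### The group defined by short relations

Put $A=S\cup\{0\}$ and
$$L=\Bigl\{(a_s)\in\mathbb Z^S:\ \sum_s a_s s=0\text{ in }\mathbb F_p\Bigr\}.$$
Let $L_d$ be the subgroup generated by the nonnegative vectors in $L$ with coordinate sum at most $d$. By [1, Lemmas 2.1, 2.6 and 2.12], also recalled in [2, §2], we have $\beta_{\rm field}\le d$ if and only if $L_d=L$.

For a given $d$, let $\Gamma=\mathbb Z^S/L_d$, and let $\pi:\Gamma\to\mathbb F_p$ be the natural surjection. Then
$$\beta_{\rm field}\le d\iff|\Gamma|=p.$$
For $s\in S$, write $[s]\in\Gamma$ for the class of the corresponding basis vector, and put $[0]=0$. The set $\tilde A=\{[a]:a\in A\}$ generates $\Gamma$. By construction,
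$$d\tilde A\cap\ker\pi=\{0\}.\tag{1}$$
For $X\subseteq\Gamma$ we write $\bar X=\pi(X)$.

**Lemma 1.** If $0<j<d$ and $jA=\mathbb F_p$, then $\pi$ is injective on $(d-j)\tilde A$.

*Proof.* Suppose $x,x'\in(d-j)\tilde A$ have the same image. Choose $z\in j\tilde A$ with $\pi(z)=-\pi(x)$. By (1), $x+z=0=x'+z$. ∎

**Lemma 2.** Let $X,Y\subseteq\Gamma$, and suppose that $\pi$ maps $W=X+Y$ bijectively onto $\mathbb F_p$. Assume one of the following:

- (i) $|X|+|Y|\ge p+2$;
- (ii) $|X|+|Y|=p+1$, and neither $\bar X$ nor $\bar Y$ is a progression.

Then $W$ is a coset of a subgroup of order $p$.

*Proof.* The map $\pi$ is injective on $X$ and on $Y$. It suffices to find distinct $y,y'\in Y$ with $W+y=W+y'$. Indeed, $W$ is then a union of cosets of $\langle y-y'\rangle$, and this subgroup surjects onto $\mathbb F_p$.

Suppose $y,y'\in Y$ and $W+y\ne W+y'$. Choose $t\in\mathbb F_p$ over which these two sets have different elements. For $u\in Y$, let $\psi(u)$ be the unique element of $W+u$ over $t$. Put
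$$P=\{\pi(u):u\in Y,\ \psi(u)=\psi(y)\},\qquad Q=\bar Y\setminus P.$$
Then $\pi(y)\in P$ and $\pi(y')\in Q$. If $x\in X$ and $u,u'\in Y$ satisfy $\pi(x+u+u')=t$, then $\psi(u)=x+u+u'=\psi(u')$. Hence $P+Q$ is disjoint from $t-\bar X$. By Cauchy–Davenport,
$$|Y|-1\le|P+Q|\le p-|X|.$$
In case (i) this is impossible. Since $|Y|\ge2$, that case is proved.

In case (ii), $P+Q$ is the complement of $t-\bar X$. So it is not a progression, and it has $|P|+|Q|-1\le p-2$ elements. By Vosper's theorem, $P=\{\pi(y)\}$ or $Q=\{\pi(y')\}$.

Call $u\in Y$ *special* if $\bar Y\setminus\{\pi(u)\}$ is a translate of the complement of $-\bar X$. We have shown that $W+y\ne W+y'$ forces $y$ or $y'$ to be special.

There is at most one special element. Two distinct ones $u,u'$ would give
$$\bar Y\setminus\{\pi(u)\}=\bigl(\bar Y\setminus\{\pi(u')\}\bigr)+c$$
with $c\ne0$. Then $|(\bar Y+c)\setminus\bar Y|\le1$, so $\bar Y$ would be a progression. Since $|Y|\ge3$, we can choose two distinct non-special elements $y,y'$. ∎

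**Proposition 3.** If $a,b,c\ge1$ and
$$|aA|+|bA|+|cA|\ge2p+2,$$
then $\beta_{\rm field}\le a+b+c$.

*Proof.* Take $d=a+b+c$, and put $X=a\tilde A$, $Y=b\tilde A$, $Z=c\tilde A$. Any two of $\bar X,\bar Y,\bar Z$ have total size at least $p+2$, so their sum is $\mathbb F_p$. By Lemma 1, $\pi$ is injective on $X$ and on $Y$.

We claim that $\pi$ is injective on $X-Y$. Suppose distinct $e,e'\in X-Y$ have the same image $t$. Let $I=\bar Y\cap(\bar X-t)$. For $u\in I$, let $x_u\in X$ lie over $u+t$, and let $y_u\in Y$ lie over $u$. The sets
$$P=\{u\in I:x_u-y_u=e\},\qquad Q=I\setminus P$$
are both nonempty, and
$$|P|+|Q|+|\bar Z|\ge|\bar X|+|\bar Y|-p+|\bar Z|\ge p+2.$$
By Cauchy–Davenport there are $u\in P$, $u'\in Q$ and $z\in Z$ with $u+u'+\pi(z)=-t$. By (1),
$$x_u+y_{u'}+z=0=x_{u'}+y_u+z.$$
Thus $x_u-y_u=x_{u'}-y_{u'}$, a contradiction. This proves the claim.

Since $|\bar X|+|\bar Y|\ge p+2$, the set $X-Y$ also surjects onto $\mathbb F_p$. By Lemma 2(i), applied to $X$ and $-Y$, it is a coset of a subgroup of order $p$. It contains $\tilde A$, which contains $0$ and generates $\Gamma$. Therefore $|\Gamma|=p$. ∎

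## 3. Proof of Theorem A

In this section $r=|A|=m+1$.

**Proposition 4.** If $A$ is not a progression, then $\beta_{\rm field}\le\lceil(2p+2)/r\rceil$.

*Proof.* We have $3\le r\le p-3$. The theorems of Cauchy–Davenport and Vosper give $|jA+A|\ge\min(p-1,|jA|+r)$. By induction,
$$|jA|\ge\min(p-1,jr)\qquad(j\ge1).\tag{2}$$
Let $d=\lceil(2p+2)/r\rceil$ and $q=\lfloor p/r\rfloor\ge1$. Since $r\nmid p$, we have $qr\le p-1$ and $(q+1)r\ge p+1$. Thus $3\le d\le2q+2$.

If $d\le3q$, write $d=a+b+c$ with $1\le a,b,c\le q$. By (2), $|aA|+|bA|+|cA|\ge dr\ge2p+2$, and Proposition 3 applies.

Otherwise $q=1$ and $d=4$. Then $2r\ge p+1$, so $2A=\mathbb F_p$. By Lemma 1, $\pi$ maps $2\tilde A$ bijectively onto $\mathbb F_p$. Lemma 2, with $X=Y=\tilde A$, shows that $2\tilde A$ is a coset of a subgroup of order $p$. It contains $\tilde A$, so $|\Gamma|=p$. ∎

Dilating $S$ does not change $L$. So if $A$ is a progression, we may assume that it is an interval containing $0$.

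**Proposition 5.** Let $A=\{-u,\dots,v\}$ with $0\le u\le v$ and $u+v=m$. If $dv\ge p$ and $(d-1)m\ge p+1$, then $\beta_{\rm field}\le d$.

*Proof.* Since $m<p$, we have $d\ge3$. For $i\in I=\{-u,\dots,v-1\}$, put $\delta_i=[i+1]-[i]$.

Suppose the $\delta_i$ are not all equal. Partition $I$ into nonempty sets $P,Q$ such that $\delta_i\ne\delta_j$ for all $i\in P$ and $j\in Q$. By Cauchy–Davenport,
$$|P+Q+(d-2)A|\ge\min\bigl(p,(d-1)m-1\bigr)=p.$$
So $i+j+1+\pi(z)=0$ for some $i\in P$, $j\in Q$ and $z\in(d-2)\tilde A$. By (1),
$$[i+1]+[j]+z=0=[i]+[j+1]+z.$$
This gives $\delta_i=\delta_j$, a contradiction.

Thus there is $\delta\in\Gamma$ with $[j]=j\delta$ for $-u\le j\le v$, and $\delta$ generates $\Gamma$. The integer $p$ is a sum of $d$ integers between $0$ and $v$. By (1), $p\delta=0$, so $|\Gamma|=p$. ∎

*Proof of Theorem A.* The second assertion is Proposition 4. For $m\le2$, the first is the known bound $\beta_{\rm field}\le p$ [5].

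Let $m\ge3$ and $d=\lceil p/\ell\rceil$. Since $2\le\ell\le(p-1)/2$ and $p$ is prime, we have $d\ge3$ and $d\ell\ge p+1$.

If $A$ is not a progression, then $dr\ge2d\ell\ge2p+2$, and Proposition 4 gives $\beta_{\rm field}\le d$.

If $A$ is a progression, normalize it as in Proposition 5. Then $v\ge\ell$, so $dv\ge p$. Also
$$(d-1)m\ge\tfrac23d(2\ell-1)\ge d\ell\ge p+1.$$
Proposition 5 gives $\beta_{\rm field}\le d$. ∎

## 4. Proof of Theorem B

We first recall the lower bound from [1]. Suppose a dilate of $S$ is represented by integers $s$ of absolute value at most $h$. The map $(a_s)\mapsto\sum a_ss$ is a nonzero homomorphism $L\to p\mathbb Z$, and it vanishes on $L_d$ when $dh<p$. Hence
$$\beta_{\rm field}\ge\lceil p/h\rceil.\tag{3}$$
Together with Theorem A, this proves the "if" direction.

Now assume that no dilate of $S$ lies in $\{\pm1,\dots,\pm\ell\}$. Then $m\ge2$.

If $m=2$, either $A$ is not a progression or it is a dilate of $\{0,1,2\}$. Propositions 4 and 5 give the bounds $\lceil(2p+2)/3\rceil$ and $(p+3)/2$ respectively. Both are less than $p$.

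Let $m\ge3$, so that $\ell\ge2$, and put $d=\lceil p/\ell\rceil-1$. We must show $\beta_{\rm field}\le d$. We have
$$d\ell+1\le p\le d\ell+\ell-1,\qquad d\ge2\ell+10.$$
In particular $d\ge14$, and so
$$(\ell-1)d\ge\max(4\ell+5,\ 7\ell-5).\tag{4}$$

**Case 1: $A$ lies in no progression with $2\ell+1$ terms.** We claim that
$$|jA|\ge\min\bigl(p-3,\ j(2\ell+1)-1\bigr)\qquad(j\ge1).$$
For even $m$ this follows from (2). For odd $m$ we have $|A|=2\ell\ge4$. The theorems of Vosper and Hamidoune–Rødseth then give $|jA+A|\ge\min(p-3,|jA|+2\ell+1)$, and the claim follows by induction.

Write $d=a+b+c$ with $1\le a,b,c\le(d+2)/3$. By (4),
$$(2\ell+1)(d+2)/3-1\le d\ell-2\le p-3.$$
Therefore
$$|aA|+|bA|+|cA|\ge d(2\ell+1)-3\ge2p+2,$$
and Proposition 3 applies.

**Case 2: $A$ lies in a progression with $2\ell+1$ terms.** After dilating, identify $A$ with a set of integers containing $0$, with minimum $-u$ and maximum $v$, where $0\le u\le v$ and $u+v\le2\ell$. Since $|A|\ge2\ell$, it omits at most one integer between $-u$ and $v$. Our assumption on $S$ gives $v\ge\ell+1\ge3$.

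By (4),
$$(d-3)m\ge(d-3)(2\ell-1)\ge d\ell+\ell-2\ge p-1.$$
Hence $(d-3)A=\mathbb F_p$, and Lemma 1 shows that $\pi$ is injective on $3\tilde A$.

Choose $a$ with $a,a+1\in A$, and let $\delta=[a+1]-[a]$. If $x<x'$ are successive elements of $A$, then $g=x'-x\le2$. The elements $[x']+g[a]$ and $[x]+g[a+1]$ lie in $3\tilde A$ and have the same image, so $[x']-[x]=g\delta$. It follows that $[x]=x\delta$ for all $x\in A$.

Write $p=qv+t$ with $q\ge0$ and $v-1\le t\le2v-2$. The integer $t$ has at least three ordered representations as a sum of two integers between $0$ and $v$. At most two of them use the omitted integer. So $p$ is a sum of $q+2$ integers from $A$, and
$$q+2\le\frac{p+1}{v}+1\le\frac{\ell(d+1)}{\ell+1}+1\le d,$$
where the last step uses $d\ge2\ell+1$. By (1), $p\delta=0$, so $|\Gamma|=p$. ∎

**The order of the threshold.** Let $p$ be a large prime. As $t$ runs over the integers between $2\sqrt p$ and $3\sqrt p$, the monotone function $\lceil p/t\rceil$ takes at most $\sqrt p/6+2$ values. So some $\ell$ in this range has $\lceil p/\ell\rceil=\lceil p/(\ell+1)\rceil$. By (3), the $2\ell$-element set
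$$S=\{\pm1,\dots,\pm(\ell-1),\ \ell,\ \ell+1\}$$
attains the bound in Theorem A. It is not a dilate of $\{\pm1,\dots,\pm\ell\}$, because $S\ne-S$. Thus the conclusion of Theorem B fails for infinitely many pairs $(p,\ell)$ with $p\ge\ell^2/9$.

## 5. Arbitrary groups: the generic orbit

From now on $G$ and $k$ are arbitrary. Put $n=|G|$, $F=k(V)$ and $K=F^G$, and let $\Omega$ be an algebraic closure of $F$.

Let $v\in V\otimes F\subseteq V\otimes\Omega$ be the generic point: its coordinates are the coordinate functions on $V$. The group $G$ acts $\Omega$-linearly on $V\otimes\Omega$, and the orbit $Gv$ has $n$ points. For $f\in k[V]$ we have $f(gv)=f\circ g\in F$.

For a subgroup $H\le G$, Galois theory gives $F\otimes_{F^H}F\cong\prod_{h\in H}F$. Hence, for a subspace $U\subseteq k[V]$,
$$\dim_{F^H}(F^HU)=\operatorname{rank}\bigl(f(hv)\bigr)_{f\in U,\,h\in H}.\tag{5}$$
So the affine span of $Gv$ has dimension $r-1$, and $2\le r\le n$. Also, $D_{\rm span}\le e$ if and only if polynomials of degree $\le e$ over $\Omega$ can take arbitrary values on $Gv$.

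For $j\ge1$, let $s_j$ be the largest number of points of $Gv$ in an affine subspace of dimension at most $j$.

**Lemma 6.** $s_j\le(j+1)n/r$.

*Proof.* Choose an affinely independent set $I\subseteq Gv$ of size $r$. If $\Lambda$ is an affine subspace of dimension at most $j$, then $|gI\cap\Lambda|\le j+1$ for every $g\in G$. Summing over $g$ gives $r\,|Gv\cap\Lambda|\le(j+1)n$. ∎

We use the following affine form of Segre's regularity bound.

**Theorem (Nagel–Trok [9, Theorem 5.3]).** Let $P_1,\dots,P_t$ be distinct points of affine space over a field, with maximal ideals $\mathfrak m_i$ and multiplicities $\mu_i\ge1$. Suppose that
$$\sum_{P_i\in\Lambda}\mu_i\le d\dim\Lambda+1$$
for every affine subspace $\Lambda$ of positive dimension. Then the polynomials of degree $\le d$ realize every tuple of residues modulo $\mathfrak m_1^{\mu_1},\dots,\mathfrak m_t^{\mu_t}$.

*Proof of Theorem C(2).* Taking all multiplicities equal to $1$, we get $D_{\rm span}\le e$ whenever $s_j\le je+1$ for all $j$.

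Let $e=\max(2,\lfloor2n/r\rfloor-1)$. Then $2n/r<e+2$, so Lemma 6 gives
$$2s_j\le(j+1)(e+2)-1=2je+3-(j-1)(e-2)\le2je+3.$$
Thus $s_j\le je+1$.

Now let $r\ge3$ and $e=\lfloor n/2\rfloor$. For $j\ge2$ we have $s_j\le n\le je+1$. A line containing at least $e+2$ points of $Gv$ would share at least two points with each of its images under $G$. It would then be $G$-stable and contain $Gv$, contrary to $r\ge3$. So $s_1\le e+1$. ∎

If $r=2$ and $\operatorname{char}k\nmid n$, then $Gv$ lies on a line through its $G$-fixed centroid $v_0$, and $G$ acts on $v-v_0$ by a character. So $V$ is a scalar representation plus a (possibly zero) trivial one. This recovers the theorem on $D_{\rm span}$ in [2].

**Proposition 7.** If $2s_j\le jd+1$ for all $j\ge1$, then $\beta_{\rm field}\le d$.

*Proof.* Let $E\subseteq K$ be the field generated over $k$ by the invariant polynomials of degree $\le d$. It contains $\sum_g f(gv)$ for every $f\in k[V]_{\le d}$.

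Let $\partial$ be an $E$-derivation of $K$, and extend it to the finite separable extension $F$. Applying $\partial$ to these sums gives
$$\sum_{g\in G}(\nabla f)(gv)\cdot g(\partial v)=0.$$
By linearity this holds for all $f$ of degree $\le d$ over $\Omega$. By Nagel–Trok with all multiplicities $2$, the gradients $(\nabla f)(gv)$ can be prescribed arbitrarily. Hence $\partial v=0$, and $\partial=0$. A finitely generated field extension with no nonzero derivations is finite and separable, so $K/E$ is finite and separable.

Let $\sigma:K\to\Omega$ be an $E$-embedding. Extend it to an automorphism of $\Omega$, and put $w=\sigma(v)$. For all $f$ of degree $\le d$, first over $k$ and then by linearity over $\Omega$,
$$\sum_g f(gv)=\sum_g f(gw).\tag{6}$$
Since $Gw=\sigma(Gv)$, a $j$-dimensional affine subspace contains at most $2s_j$ points of $Gv\cup Gw$. If the two orbits were disjoint, Nagel–Trok would give an $f$ equal to $1$ at $v$ and $0$ at the other $2n-1$ points. This contradicts (6). So $w\in Gv$, and $\sigma$ is the identity on $K$. Therefore $K=E$. ∎

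To prove Theorem C(1), fix $d=\lfloor3n/r\rfloor\ge3$. Lemma 6 gives $s_2\le d$. For $j\ge3$ it gives $3s_j\le(j+1)(d+1)-1$, and therefore
$$6s_j\le3jd+4-(j-2)(d-2)\le3jd+3.$$
So the hypothesis of Proposition 7 holds for all $j\ge2$. This proves Theorem C(1) unless $2s_1\ge d+2$.

## 6. Orbits with many collinear points

Keep $d=\lfloor3n/r\rfloor$, and define $E$ as in the proof of Proposition 7. Assume that $s=s_1$ satisfies $2s\ge d+2$, so that $s\ge3$. We must show $E=K$.

For subspaces $U,U'$ of $F$, write $UU'$ for the span of the products, and put $\operatorname{rk}U=\dim_K KU$. Let $R=k[V]_{\le1}$.

### Step 1: a subgroup with a collinear orbit

Two distinct lines, each containing $s$ points of $Gv$, cannot share a point of $Gv$. Otherwise a plane would contain at least $2s-1>d\ge s_2$ points of $Gv$.

Let $\Lambda$ be the line through $v$ containing $s$ points of $Gv$, and let $H$ be its stabilizer in $G$. If $gv\in\Lambda$, then $g\Lambda=\Lambda$ by the previous paragraph. So $\Lambda\cap Gv=Hv$ and $|H|=s$.

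Put $M=F^H$ and $N=[M:K]=n/s$. Lemma 6 gives $s\le2n/r$, and we also have $3n/r<d+1\le2s-1$. Hence
$$d\ge\lfloor3s/2\rfloor\ge4,\qquad r>\frac{3s}{2s-1}N>\frac32N.\tag{7}$$

### Step 2: linear invariants of $H$

The group $H$ acts on the direction of $\Lambda$ by a character $\chi$. That direction is defined over $F$, so the values of $\chi$ are roots of unity in $F$, and hence lie in $k$.

Fix $h\in H\setminus\{1\}$. For every $h'\in H$ we have $(h-\chi(h))(h'v-v)=0$. Since $v$ is generic,
$$(h-\chi(h))(h'-1)=0\quad\text{on }V.\tag{8}$$
Define the $M$-linear map $\theta:F\to F$ by $\theta(f)=f\circ h-\chi(h)f$. By (8), it maps $R$ into $B:=R^H$. It is nonzero on $R$: otherwise $\theta(1)=0$ would give $\chi(h)=1$, and then $h$ would act trivially on $V$.

By (5), $\dim_M MR=2$. So the kernel of $\theta$ on $MR$ has $K$-dimension at most $N$. Therefore
$$\operatorname{rk}B\ge\operatorname{rk}\theta(R)\ge r-N>N/2.\tag{9}$$

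### Step 3: the trace form

Write $\operatorname{tr}=\operatorname{Tr}_{M/K}$. The trace form is nondegenerate, and $\operatorname{tr}$ sends $H$-invariant polynomials of degree $\le d$ into $E$. For subspaces $U,U'\subseteq M$,
$$\operatorname{rk}U+\operatorname{rk}U'>N\ \Longrightarrow\ KUU'=M.\tag{10}$$
Indeed, if $KUU'\ne M$, then $\operatorname{tr}(cUU')=0$ for some nonzero $c\in M$. So $cKU$ and $KU'$ are orthogonal, and their dimensions total at most $N$.

By (9) and (10), $B^2$ contains a $K$-basis $f_1,\dots,f_N$ of $M$. Put $W=\bigoplus_i Ef_i$. Since $d\ge4$, the invertible matrix $(\operatorname{tr}(f_if_j))$ has entries in $E$. Hence
$$W=\{y\in M:\operatorname{tr}(yW)\subseteq E\}.\tag{11}$$
In particular, $W$ contains every $H$-invariant polynomial of degree $\le d-2$, and $W=EB^2$.

### Step 4: the case $s\ge4$

By (7), $d-2\ge s\ge4$. So $W$ contains all the products $f_if_j$. It is therefore a finite-dimensional $E$-subalgebra of $M$, and hence a field. It also contains all $H$-invariant polynomials of degree $\le s=|H|$, and these generate $M$ by [5]. So $W=M$. This gives $[M:E]=N=[M:K]$, and $E=K$.

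### Step 5: the case $s=3$

Here (7) gives $r-N>4N/5$. We need a linear analogue of Freiman's argument for sets of doubling less than $3/2$.

**Lemma 8.** Let $U,U'\subseteq M$ be $E$-subspaces with $1\in U$ and $\operatorname{rk}U,\operatorname{rk}U'>2N/3$. If $T=UU'$ satisfies $\dim_ET\le N$, then $UT\subseteq T$.

*Proof.* By (10), $T$ spans $M$ over $K$. So $\dim_ET=N$, and $E$-independent elements of $T$ are $K$-independent.

Let $0\ne u\in U$, and put $U''=U'\cap u^{-1}U'$. Both $U'$ and $uU'$ lie in $T$, so $\operatorname{rk}U''=\dim_EU''>N/3$. By (10), the subspace $UU''$ of $T$ spans $M$ over $K$, and hence equals $T$. Thus $uT=U(uU'')\subseteq UU'=T$. ∎

Taking $U=U'=EB$ gives $BW\subseteq W$. So $W=EB^2$ is a field, of degree $N$ over $E$. It remains to show $[F:W]\le3$, since then $[F:E]\le3N=[F:K]$.

*Suppose $\operatorname{char}k\ne3$.* The element $h$ has order $3$, so (8) forces $\omega=\chi(h)\ne1$. Hence $R=B\oplus C$, where $C=\{f\in R:f\circ h=\omega f\}$. We have $\operatorname{rk}C\ge r-N>4N/5$.

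Choose $0\ne x\in C$, and put $T=EB\,(x^{-1}C)\subseteq M$. By (10), $xC^2=x^3(x^{-1}C)^2$ spans $M$ over $K$. Also $\operatorname{tr}(T\cdot xC^2)\subseteq E$, because $BC^3$ consists of $H$-invariant polynomials of degree $\le4$. Pairing with a $K$-basis of $M$ chosen from $xC^2$ therefore embeds $T$ in $E^N$.

By Lemma 8, $BT\subseteq T$. Since $1\in T$, we get $W\subseteq T$, and so $T=W$. Thus $x^{-1}C\subseteq W$ and $F=W(x)$. Finally, $x^3\in xC^2$ gives $\operatorname{tr}(x^3W)\subseteq E$, so $x^3\in W$ by (11). Hence $[F:W]\le3$.

*Suppose $\operatorname{char}k=3$.* Then $\chi=1$. Choose $x\in R$ with $\theta(x)\neq0$, and put $t=x/\theta(x)$. Then $t\circ h=t+1$, so $t^3-t\in M$.

For $y\in R$, the polynomial $y\theta(x)-x\theta(y)$ is $H$-invariant of degree $\le2$. Hence $y-t\theta(y)\in W$, and $F=W(t)$. It also follows that
$$y^3-\theta(y)^2y\in\theta(y)^3(t^3-t)+W.$$
The left side is an $H$-invariant polynomial of degree $\le3$. Therefore
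$$\operatorname{tr}\bigl(b\,\theta(y)^3(t^3-t)\bigr)\in E\qquad(b\in B,\ y\in R).$$

Cubing preserves $K$-linear independence in the separable extension $M/K$. By (9) and (10), the elements $b\,\theta(y)^3$ therefore span $M$ over $K$. They lie in $W$, so they span $W$ over $E$. By (11), $t^3-t\in W$. Hence $[F:W]\le3$.

This completes the proof of Theorem C. ∎
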